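# Sharp Thresholds for Locality Sensitive Hashing in Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyperbolic spaces are the rank-one members of a larger family, the symmetric spaces of nonpositive curvature. The best known member of higher rank is the space of positive definite matrices. For every space in this family, and every invariant Riemannian or Finsler metric on it, we find the approximation factors $c$ at which hashing, distance sketching and constant-time near neighbor search become possible.

The optimal exponent $\rho$ of Locality Sensitive Hashing (LSH) is a step function of $c$ with values in $\{1,1/2,0\}$. Sketching and search share one threshold $c_0$. Above it, $O(1)$ bits distinguish distance $r$ from $cr$, and a linear-space data structure answers queries with $O(1)$ probes. Below it, $\Omega(r)$ bits are necessary, and near-linear space forces $\Omega(\log n/\log\log n)$ probes.

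For an irreducible Riemannian space with Coxeter number $h$, we show that $c_0=\cot(\pi/2h)$ if $h$ is even and $c_0=\csc(\pi/2h)$ if $h$ is odd. Thus, unlike in Euclidean and hyperbolic geometry, $(1+\varepsilon)$-approximation is hard in higher rank even in fixed dimension. For $3\times3$ positive definite matrices the threshold is exactly $2$, and every smaller factor is as hard as Hopcroft's problem.

## 1 Introduction

LSH, introduced by Indyk and Motwani [15], is the standard tool for Approximate Nearest Neighbor Search (ANNS). Deng, Gao, Lu, Luo and Xin [9] recently began its study in negative curvature. They obtained $\rho\le1/c$ in $\mathbb H^2$ and $\rho\le1.59/c$ in $\mathbb H^d$. Their lower bound is inherited from Euclidean space, and they asked for lower bounds that use the curved geometry.

We study this question for all symmetric spaces of nonpositive curvature. The class contains the hyperbolic spaces, their products, the Siegel spaces, and the space $\mathcal P_m$ of $m\times m$ positive definite matrices, which models covariance descriptors and diffusion tensors. If $\lambda_1,\dots,\lambda_m$ are the eigenvalues of $A^{-1}B$, the *affine-invariant* Riemannian distance on $\mathcal P_m$ is $(\sum_i\log^2\lambda_i)^{1/2}$, and the *Thompson* distance is $\max_i|\log\lambda_i|$.

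In Euclidean and hyperbolic spaces of fixed dimension, ANNS is easy for every $c>1$ [1, 16]. We show that this fails in higher rank, and we determine the factor at which it starts to hold.

### 1.1 LSH Framework

A random function $\varphi$ from a metric space $(X,d)$ to a countable set is *$(r,cr,p_1,p_2)$-sensitive* if $\Pr[\varphi(x)=\varphi(y)]$ is at least $p_1$ when $d(x,y)\le r$ and at most $p_2$ when $d(x,y)\ge cr$. We call such pairs *near* and *far*. Let $\rho_X(c)$ be the infimum of $\log(1/p_1)/\log(1/p_2)$ over all $p_1,p_2\in(0,1)$ that are achievable for every $r>0$.

In the *$(c,r)$-distance problem*, two players with shared randomness hold $x$ and $y$. They must distinguish near pairs from far pairs with probability $2/3$. A *sketch* is a protocol in which each player sends one message to a referee.

In *$(c,r)$-ANNS*, we store $n$ points. Given a query within distance $r$ of a stored point, we must return a stored point within distance $cr$, with probability $2/3$. We measure query cost by the number of memory cells probed.

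Throughout, $X$ is a fixed, simply connected, nonflat symmetric space of nonpositive curvature, with an invariant metric as defined in Section 2. Constants may depend on $X$, the metric and $c$, but never on $r$ or $n$.

### 1.2 Our Results and Techniques

Equation (2) below defines three numbers $1\le c_0\le c_1\le c_2<\infty$ from the Weyl group of $X$ and the metric.

**Theorem 1 (Hashing).** For each $c>1$ there are $C,\delta>0$ such that the following hold for all $r>0$.

1. If $c<c_1$, every $(r,cr,p_1,p_2)$-sensitive family has $p_1\le p_2+Ce^{-\delta r}$.
2. If $c<c_2$, every such family has $p_1^2\le p_2+Ce^{-\delta r}$.
3. If $c>c_1$, then for every $\theta\in(0,1)$ there is a family with $p_1=\theta/C$ and $p_2=\theta^2$.
4. If $c>c_2$, there is a family with $p_1=1/C$ and $p_2=0$.

Consequently $\rho_X(c)$ equals $1$ for $c<c_1$, equals $1/2$ for $c_1<c<c_2$, and equals $0$ for $c>c_2$.

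General algorithms may treat the two points differently. Their threshold is $c_0$.

**Theorem 2 (Sketching).** If $c>c_0$, the $(c,r)$-distance problem has sketches of $O(1)$ bits. If $1<c<c_0$, its randomized communication complexity is $\Theta(r)$ as $r\to\infty$.

**Theorem 3 (Search).** If $c>c_0$, then $(c,r)$-ANNS is solved deterministically by a dictionary with $O(n)$ entries and $O(1)$ lookups per query.

If $1<c<c_0$, there are $r=\Theta(\log n)$ and a universe of $n^{O(1)}$ points on which every data structure with $S\ge n$ cells of $b\ge\log_2S$ bits needs
$$\Omega\left(\frac{\log n}{\log(Sb/n)}\right)$$
probes.

On such a universe the dictionary keys have $O(\log n)$ bits, so the upper bound gives $O(n)$ cells and $O(1)$ probes [11]. The lower bound applies to all data structures, including data-dependent ones.

**Theorem 4 (The thresholds).** The thresholds are as follows. In the Riemannian rows, $X$ is an irreducible space, possibly multiplied by a Euclidean factor, and $h$ is the Coxeter number of its Weyl group.

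| Metric | $c_0$ | $c_1$ | $c_2$ |
|---|---|---|---|
| Riemannian, $h=2$ (rank one) | $1$ | $1$ | $2$ |
| Riemannian, $h\ge4$ even | $\cot\frac{\pi}{2h}$ | $\csc\frac{\pi}{2h}$ | $2\csc\frac{\pi}{h}$ |
| Riemannian, $h$ odd | $\csc\frac{\pi}{2h}$ | $\csc\frac{\pi}{2h}$ | $\csc\frac{\pi}{2h}$ |
| Thompson on $\mathcal P_m$, $m$ even | $m-1$ | $m-1$ | $m$ |
| Thompson on $\mathcal P_m$, $m\ge3$ odd | $m$ | $m$ | $m$ |

The space $\mathcal P_m$ has $h=m$. Its affine-invariant threshold $c_0$ is $1,\ 2,\ 1+\sqrt2,\ 1+\sqrt5$ for $m=2,3,4,5$, and it grows like $2m/\pi$. For fixed $d$, the exponent of $\mathbb H^d$ is exactly $1/2$ when $1<c<2$, and $0$ when $c>2$.

For $\mathcal P_3$ there is also evidence of polynomial hardness. *Hopcroft's problem* asks whether any of $n$ given points in the plane lies on any of $n$ given lines. It can be solved in $O(n^{4/3})$ time [5], and partitioning algorithms need $\Omega(n^{4/3})$ time [10].

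**Proposition 5.** Hopcroft's problem with integer coordinates reduces to $n$ queries of $(c,r)$-ANNS on $n$ points of $\mathcal P_3$. This holds for every $c<2$ in the affine-invariant metric and every $c<3$ in the Thompson metric. Bit lengths grow by a constant factor.

**Techniques.** For the upper bounds, each point lists $O(1)$ *landmarks*. Two near points start from a common landmark and move it toward both of them along an edge of a Weyl chamber, for as long as they can. In a tree, this process would stop on the path between them. In higher rank it can stop earlier, in what we call a *branching* configuration.

For the lower bounds, we show that every branching configuration is an obstruction. A random rotation of it gives a near pair. An exponentially small further rotation of one point puts the pair in generic position, where the distance can be much larger. A smoothing estimate shows that no hash function or short protocol detects the change.

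The simplest example is in $\mathcal P_3$. Points and lines of the projective plane define geodesic rays from the identity. The rays of an incident pair diverge like Euclidean rays at angle $60^\circ$, and those of a non-incident pair diverge like opposite rays. This accounts for the factor $2$.

### 1.3 Related Work on ANNS in Symmetric Spaces

Krauthgamer and Lee [18] and Kisfaludi-Bak and van Wordragen [16] gave efficient ANNS structures for hyperbolic spaces of bounded dimension. The upper bounds for $\mathbb H^d$ are close in spirit to the bipartite Steiner spanner of [16]. Lang and Schlichenmaier [20] proved that homogeneous Hadamard manifolds have finite Nagata dimension, which yields hashing for some large constant $c$. The first step of our landmark construction adapts their contraction argument. Search among positive definite matrices has also been studied experimentally [6, 7].

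The model for our smoothing estimate is Lafforgue's inequality for $SO(2)\subset SO(3)$ in his work on strong property (T) [19]. Our proof follows the treatment of analytic images of measures by Ricci and Stein [22]. The cell-probe argument uses the cell sampling and shattering method of Panigrahy, Talwar and Wieder [21]. Communication lower bounds are known for related low-dimensional problems, namely signs of inner products [13] and exact integer point–line incidence [12].

## 2 Distances in Symmetric Spaces

We use the standard structure theory; see [2, 14, 17]. Write $X=G/K$ with base point $o$. Here $G$ is the product of a Euclidean translation group and a connected semisimple group with finite center and no compact factors. The group $K$ is maximal compact and connected, and we give it a bi-invariant Riemannian metric $\operatorname{dist}$. The letter $C$ denotes constants that may change from line to line.

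Let $\{e^\lambda o:\lambda\in\mathfrak a\}$ be a maximal flat, with Euclidean norm $|\cdot|$ and Weyl group $W$. Let $\alpha_1,\dots,\alpha_\ell\in\mathfrak a$ be the simple roots, **scaled to unit length**, with reflections $s_j$. Let $\omega_1,\dots,\omega_\ell$ be the dual basis of their span. The orthogonal complement of this span is the Euclidean factor.

We write $\lambda_j=\langle\alpha_j,\lambda\rangle$ and $\mathfrak a^+=\{\lambda:\lambda_j\ge0\text{ for all }j\}$. The unique point of $W\lambda\cap\mathfrak a^+$ is $\lambda^+$. If $w_0$ is the longest element of $W$, the involution $\lambda^*=-w_0\lambda$ preserves $\mathfrak a^+$.

Any two points can be written as $x=go$ and $y=ge^\lambda o$ with a unique $\lambda=\vec d(x,y)\in\mathfrak a^+$. An *invariant metric* is
$$d(x,y)=\|\vec d(x,y)\|,$$
where $\|\cdot\|$ is a $W$-invariant norm on $\mathfrak a$. For $\mathcal P_m$, the group $W$ permutes the coordinates of $\mathbb R^m$, and $2\vec d(A,B)$ lists the logarithms of the eigenvalues of $A^{-1}B$ in decreasing order.

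Write $\lambda\preceq\lambda'$ if $\lambda'-\lambda$ is a nonnegative combination of simple roots. We need the following facts.

- **(F1) Triangle inequality.** We have $\vec d(y,x)=\vec d(x,y)^*$ and $\vec d(x,y)\preceq\vec d(x,z)+\vec d(z,y)$, and $\vec d$ is Lipschitz in each argument. If $\lambda\preceq\lambda'$ both lie in $\mathfrak a^+$, then $\lambda\in\operatorname{conv}(W\lambda')$, so $\|\lambda\|\le\|\lambda'\|$. Also $\|\operatorname{Ad}g\|\le e^{Cd(o,go)}$.
- **(F2) Iwasawa decomposition.** Let $N$ be the nilpotent group of the positive roots. Each point is uniquely $x=u_xe^{\sigma(x)}o$ with $u_x\in N$ and $\sigma(x)\in\mathfrak a$. The map $\sigma$ is Lipschitz.
- **(F3) Bruhat decomposition.** Let $B\supset N$ be the minimal parabolic subgroup. The cells $BwB$, $w\in W$, partition $G$, and they multiply along reduced words. If $k\in K\cap BwB$ and $w\omega_j=\omega_j$, then $k$ fixes $e^{t\omega_j}o$ for all $t$. If $w\omega_j\ne\omega_j$, then $s_j$ occurs in every reduced word for $w$, and $w\omega_j\preceq s_j\omega_j=\omega_j-2\alpha_j$.
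- **(F4) Highest weights.** For each $j$ there is a representation $\pi_j$ of $G$ on a Euclidean space, with orthogonal weight spaces, such that $\log\|\pi_j(g)\|=\kappa_j\langle\omega_j,\vec d(o,go)\rangle$ for a constant $\kappa_j>0$.
- **(F5) Łojasiewicz inequalities [3].** Let $f$ be real analytic on a compact connected analytic manifold. There is $\kappa>0$ with the following properties. If $f$ has a zero, every point $k$ is within $C|f(k)|^\kappa$ of a zero. If $f\not\equiv0$, the set $\{|f|\le s\}$ has measure at most $Cs^\kappa$.

Put $D(\mu,\nu)=\|\mu+\nu^*\|$. This function is symmetric and $1$-Lipschitz in each argument. By (F1),
$$d(x,y)\le D\big(\vec d(z,x),\vec d(z,y)\big)\qquad\text{for all }z.\tag{1}$$

**Definition 6.** A triple $(\mu,\nu,w)\in\mathfrak a^+\times\mathfrak a^+\times W$ is *branching* if $w\omega_j\ne\omega_j$ for every $j$ with $\mu_j\nu_j>0$. With suprema taken over branching triples satisfying $\|\mu-w\nu\|\le1$, set
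$$\begin{aligned}
c_0&=\sup D(\mu,\nu),\\
c_1&=\sup\max\{D(\mu,\nu),\ \min\{D(\mu,\mu),D(\nu,\nu)\}\},\\
c_2&=\sup\max\{D(\mu,\nu),\ D(\mu,\mu),\ D(\nu,\nu)\}.
\end{aligned}\tag{2}$$

Taking $\nu=0$ shows that $c_0\ge1$. Finiteness is proved in Section 5.

The upper and lower bounds rest on the same distance estimate. For weights $\chi,\chi'$ of $\pi_j$, call $\beta=(j,\chi,\chi')$ a *block*. For $k\in K$, let $f_\beta(k)$ be the Frobenius norm of the part of $\pi_j(k)$ that maps the $\chi'$ weight space to the $\chi$ weight space. There are finitely many blocks, and each $f_\beta^2$ is analytic on $K$.

**Lemma 7.** Let $\mu,\nu\in\mathfrak a^+$ and $k'\in K\cap BwB$. The following hold with $C$ depending only on $X$ and the metric.

1. $d(e^\mu o,k'e^\nu o)\le\|\mu-w\nu\|+C$.
2. Let $k\in K$ and $s\ge1$. If $f_\beta(k)\ge e^{-s}$ whenever $f_\beta(k')\ne0$, then $d(e^\mu o,ke^\nu o)\ge\|\mu-w\nu\|-Cs$.

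*Proof.* Put $\lambda(k)=\vec d(o,e^{-\mu}ke^\nu o)$. The norm of a matrix is comparable to the norm of its largest block. So (F4) gives, uniformly in $k,\mu,\nu$,
$$\kappa_j\langle\omega_j,\lambda(k)\rangle=\max_{\beta=(j,\chi,\chi')}\big[\langle\chi',\nu\rangle-\langle\chi,\mu\rangle+\log f_\beta(k)\big]+O(1).\tag{3}$$
Write $k'=b\dot wb'$, where $b,b'\in B$ and $\dot w\in K$ represents $w$. Then
$$e^{-t\mu}k'e^{t\nu}=(e^{-t\mu}be^{t\mu})\;e^{t(w\nu-\mu)}\dot w\;(e^{-t\nu}b'e^{t\nu}).$$
The two outer factors stay bounded as $t\to\infty$. Apply (3) to $t\mu$, $t\nu$ and $k'$, divide by $t$, and let $t\to\infty$:
$$\max_{\beta=(j,\chi,\chi'):\,f_\beta(k')\ne0}\big[\langle\chi',\nu\rangle-\langle\chi,\mu\rangle\big]=\kappa_j\langle\omega_j,(w\nu-\mu)^+\rangle.\tag{4}$$
Let $H=\sum_j\omega_j$, which satisfies $\langle\omega_j,H\rangle>0$ for all $j$. The vectors $\lambda(k)$, $\lambda(k')$ and $(w\nu-\mu)^+$ have the same Euclidean component. Since the $f_\beta$ are bounded, (3) and (4) give $\lambda(k')\preceq(w\nu-\mu)^++CH$. Under the hypothesis of part 2, they give $(w\nu-\mu)^+\preceq\lambda(k)+CsH$. Now apply (F1). ∎

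**Lemma 8.** There is $C_1\ge1$ with the following property. For all $k\in K$ and $s\ge1$ there is $k'\in K$ such that $\operatorname{dist}(k,k')\le e^{-s}$, and $f_\beta(k)\ge e^{-C_1s}$ whenever $f_\beta(k')\ne0$.

*Proof.* Let $Z=\{\beta:f_\beta(k)<e^{-C_1s}\}$ and $f_Z=\sum_{\beta\in Z}f_\beta^2$. Then $f_Z(k)\le Ce^{-2C_1s}$. Only finitely many functions $f_Z$ can arise. If $C_1$ is large, compactness therefore forces $f_Z$ to have a zero, and (F5) gives a zero $k'$ within $e^{-s}$ of $k$. ∎

Finally, fix a maximal $1$-separated set $\mathcal N\subset X$, which we call the *net*. A ball of radius $s$ contains at most $Ce^{Cs}$ net points.

## 3 Locality Sensitive Hashing for Symmetric Spaces

All our upper bounds follow from one geometric statement.

**Theorem 9 (Landmarks).** For each $\varepsilon\in(0,1)$ there is $L$ with the following property. For every $r>0$, one can assign to each $x\in X$ a nonempty set $F(x)$ of at most $L$ points, taken from a countable set and lying within $Lr$ of $x$. Whenever $d(x,y)\le r$, there are $z\in F(x)\cap F(y)$ and a branching triple $(\mu,\nu,w)$ such that
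$$\|\vec d(z,x)-\mu\|\le\varepsilon r,\qquad\|\vec d(z,y)-\nu\|\le\varepsilon r,\qquad\|\mu-w\nu\|\le(1+\varepsilon)r.$$

*Proof.* Let $r_0=r_0(\varepsilon)$ be large. If $r\le r_0$, take a maximal $\varepsilon r$-separated set and let $F(x)$ consist of its points within $2r$ of $x$. Their number is bounded, because balls of radius $3r_0$ are uniformly bi-Lipschitz to Euclidean balls. Choose $z$ within $\varepsilon r$ of $x$ and use the triple $(0,\vec d(z,y),1)$.

Now let $r>r_0$, and put $t=\eta r$ for a small $\eta=\eta(\varepsilon)$. The constants $C$ below do not depend on $\eta$. We choose $r_0$ after $\eta$, so $t$ is as large as we need.

*Step 1: a first common landmark.* Identify $\mathfrak a$ with $\mathbb R^{\dim\mathfrak a}$. For each $v\in r\mathbb Z^{\dim\mathfrak a}$ with $|v-\sigma(x)|\le C_2r$, put
$$x_v=u_xe^{v+C_3rH}o,\qquad H=\textstyle\sum_j\omega_j.$$
Let $F_0(x)$ be the set of net points within distance $2$ of some $x_v$. It has bounded size and lies within $Cr$ of $x$.

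Suppose $d(x,y)\le r$. If $C_2$ is large, (F2) shows that some $v$ is used by both points. The element $u=e^{-v}u_x^{-1}u_ye^v\in N$ satisfies $d(o,uo)\le Cr$, so $\|\operatorname{Ad}u\|\le e^{Cr}$. Since $\operatorname{ad}(\log u)$ is a fixed polynomial in $\operatorname{Ad}u$, we get $|\log u|\le e^{Cr}$, with $C$ independent of $C_3$.

The map $\operatorname{Ad}(e^{-sH})$ contracts the Lie algebra of $N$ exponentially in $s$. Hence, for large $C_3$,
$$d(x_v,y_v)=d(o,e^{-C_3rH}ue^{C_3rH}o)\le1.$$
A net point within distance $1$ of $x_v$ then lies in $F_0(x)\cap F_0(y)$.

*Step 2: descent.* For each pair $z,x$, fix $g_{z,x}\in G$ with $z=g_{z,x}o$ and $x=g_{z,x}e^{\vec d(z,x)}o$. For each $j$ with $\vec d(z,x)_j\ge t$, define
$$z^{j}(x)=g_{z,x}e^{t\omega_j}o,\qquad\text{so that}\qquad\vec d(z^j(x),x)=\vec d(z,x)-t\omega_j.$$
Let $F_{i+1}(x)$ consist of the net points within distance $2$ of some $z^j(x)$ with $z\in F_i(x)$.

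Each such move lowers the nonnegative quantity $\sum_j\vec d(z,x)_j$ by at least $t-C\ge t/2$. This quantity starts below $Cr$, so $F_i(x)$ is empty for $i>C/\eta$. Thus $F(x)=\bigcup_iF_i(x)$ has size bounded in terms of $\eta$. Each move has length at most $Ct$, so $F(x)$ lies within $Cr$ of $x$.

*Step 3: the last common landmark.* Let $d(x,y)\le r$, and take $z\in F_i(x)\cap F_i(y)$ with $i$ maximal. Put $\mu'=\vec d(z,x)$, $\nu'=\vec d(z,y)$ and $k=g_{z,x}^{-1}g_{z,y}\in K$. By maximality,
$$d(e^{t\omega_j}o,ke^{t\omega_j}o)=d(z^j(x),z^j(y))>1\qquad\text{whenever }\mu'_j,\nu'_j\ge t.\tag{5}$$
Apply Lemma 8 with $s=C_4t$, and let $BwB$ be the cell containing the resulting $k'$. Lemma 7 gives
$$\|\mu'-w\nu'\|\le d(x,y)+Ct\le r+Ct.$$

Suppose $w\omega_j=\omega_j$. Then $k'$ fixes $p=e^{t\omega_j}o$, by (F3). The bound on $\operatorname{Ad}$ in (F1) gives
$$d(p,kp)=d(k'p,kp)\le Ce^{Ct}\operatorname{dist}(k,k'),$$
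with $C$ independent of $C_4$. For large $C_4$ this is at most $1$. So (5) implies $\min(\mu'_j,\nu'_j)<t$.

Obtain $\mu$ from $\mu'$ by subtracting $\mu'_j\omega_j$ for every $j$ with $\mu_j'<t$, and obtain $\nu$ from $\nu'$ in the same way. Then $(\mu,\nu,w)$ is branching. All errors are at most $Ct=C\eta r$, so it suffices to choose $\eta$ small. ∎

We now turn landmarks into algorithms. Suppose $c>c_i$ for some $i\in\{0,1,2\}$, and choose $\varepsilon$ with $(1+\varepsilon)c_i+6\varepsilon<c$. Let $\Lambda$ be an $\varepsilon r$-dense subset of $\{\lambda\in\mathfrak a^+:\|\lambda\|\le Lr\}$ whose size is finite and independent of $r$. The *type* of $x$ at $z\in F(x)$ is a fixed element of $\Lambda$ nearest to $\vec d(z,x)$.

Call a pair of types $(a,b)$ *safe* if $D(a,b)+2\varepsilon r<cr$. From (1), (2) and Theorem 9 we obtain two properties.

- **Soundness.** If the types of $x$ and $y$ at a common landmark form a safe pair, then $d(x,y)<cr$.
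- **Completeness.** A near pair has a common landmark at which its types $(a,b)$ are safe. If $i\ge1$, at least one of $(a,a)$ and $(b,b)$ is safe as well. If $i=2$, both are.

For $i\geq1$ we use the following hash function. Its choice of landmark is Broder's min-hash [4].

> **Hash function with parameter $\theta\in[0,1)$.**
>
> 1. Partition $X$ into countably many cells of diameter less than $r$. Mark each cell independently with probability $\theta$.
> 2. Give the landmarks independent uniform priorities in $[0,1]$.
> 3. Choose $(a,b)$ uniformly among the pairs for which $(a,b)$ and $(a,a)$ are safe.
> 4. Given $x$, let $z$ be the landmark of highest priority in $F(x)$. Output $z$ if the type of $x$ at $z$ is $a$. Also output $z$ if that type is $b$ and either $(b,b)$ is safe or the cell of $x$ is marked. Otherwise output the cell of $x$.

*Proof of Theorem 1, parts 3 and 4.* For a near pair, the landmark given by completeness has the highest priority in $F(x)\cup F(y)$ with probability at least $1/(2L)$. Step 3 selects the two types, in a suitable order, with probability at least $|\Lambda|^{-2}$. Hence $p_1\ge\theta/(2L|\Lambda|^2)$. If $c>c_2$, no mark is needed, and $p_1\ge1/(2L|\Lambda|^2)$ even for $\theta=0$.

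The points of a far pair lie in different cells. By soundness, they collide only if both have type $b$, the pair $(b,b)$ is unsafe, and both cells are marked. Hence $p_2\le\theta^2$. ∎

*Proof of the upper bounds in Theorems 2 and 3.* Let $c>c_0$. The sketch of $x$ lists, for each $z\in F(x)$, the type of $x$ and a shared random fingerprint of $z$ in $\{1,\dots,3L^2\}$. The referee accepts if some fingerprint appears in both lists with a safe pair of types. Near pairs are always accepted. A far pair is accepted only if two distinct landmarks share a fingerprint, which has probability at most $1/3$.

For ANNS, a data point $x$ generates the keys $(z,a)$, where $z\in F(x)$ and $a$ is its type at $z$. Store one point for each generated key. A query $y$ looks up $(z,a)$ for every $z\in F(y)$ and every $a$ that forms a safe pair with its own type at $z$. Completeness shows that some lookup succeeds, and soundness shows that any point found is a valid answer.

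Finally, $O(r)$ bits suffice for any $c>1$ and large $r$. One player sends an $O(r)$-bit fingerprint of a net point within distance $1$ of $x$. The other compares it with the $e^{O(r)}$ net points within $r+1$ of $y$. ∎

## 4 Lower Bounds

Fix a branching triple $(\mu,\nu,w)$ with $\|\mu-w\nu\|\le1$, and a reduced word $w=s_{j_1}\cdots s_{j_q}$. Constants may now depend on this triple. We may assume that $r$ is large.

Let $K^{(j)}$ be the identity component of the subgroup of $K$ that fixes the wall $\alpha_j^\perp$ pointwise. It lies in $B\cup Bs_jB$ and meets $B$ in a subgroup of smaller dimension. So almost all its elements lie in $Bs_jB$.

Let $H_0$ and $H_{q+1}$ be the identity components of the stabilizers of $\mu$ and $\nu$ in $K$. Let $H_i=K^{(j_i)}$ for $1\le i\le q$. Since the triple is branching, each $j$ satisfies $\mu_j=0$, or $\nu_j=0$, or occurs in the word. Therefore **every $K^{(j)}$ is contained in some $H_i$**.

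Choose independent uniform elements $g_i\in H_i$, and put $g=g_0g_1\cdots g_{q+1}$. Let $u,u'$ be independent and uniform in the ball of radius $\tau$ about the identity of $K$. With Haar probability measure on $K$, define two contractions of $L^2(K)$:
$$Tf(k)=\mathbb E f(kg),\qquad Jf(k)=\mathbb E f(ku).$$
The ball is invariant under inversion and conjugation, so $J$ is self-adjoint and commutes with $T$.

**Lemma 10 (Smoothing).** There is $\delta_0>0$ such that $\|T(I-J^2)\|\le C\tau^{\delta_0}$ for all $\tau\in(0,1]$.

The proof is in Appendix A. The same bound holds for functions with values in a Hilbert space, by applying it coordinatewise.

**The hard pairs.** Put $R=r-C_5$. For $k\in K$, choose measurably net points $x(k)$ and $y(k)$ within distance $1$ of $ke^{R\mu}o$ and $ke^{R\nu}o$. These maps take $e^{O(r)}$ values, all in a ball of radius $O(r)$ about $o$.

Almost surely $g_1\cdots g_q\in BwB$. Also $g_0$ fixes $e^{R\mu}o$ and $g_{q+1}$ fixes $e^{R\nu}o$. So for large $C_5$, Lemma 7 gives
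$$d(x(k),y(kg))\le r\quad\text{almost surely.}\tag{6}$$

Next, let $\lambda,\lambda'\in\{\mu,\nu\}$ satisfy $D(\lambda,\lambda')>c$. Apply part 2 of Lemma 7 with $k'$ a representative of $w_0$ and $s$ a small multiple of $r$. Note that $\|\lambda-w_0\lambda'\|=D(\lambda,\lambda')$. The functions $f_\beta$ that are nonzero at $k'$ do not vanish identically, so (F5) gives $\delta_1>0$ with
$$\Pr_{k\in K}\big[d(e^{R\lambda}o,ke^{R\lambda'}o)\le cr+2\big]\le Ce^{-\delta_1r}.\tag{7}$$

Choose $\tau=\exp(-\delta_1r/(2\dim K))$. The elements $guu'$ and $uu'$ then have densities at most $Ce^{\delta_1r/2}$. By (7) and Lemma 10, there is a quantity $\epsilon_r=Ce^{-\delta r}$ such that $\|T(I-J^2)\|\le\epsilon_r$ and each of the following fails with probability at most $\epsilon_r$:

- (a) if $D(\mu,\nu)>c$, the pair $x(k),y(kguu')$ is far;
- (b) if $D(\mu,\mu)>c$, the pair $x(k),x(kuu')$ is far;
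- (c) if $D(\nu,\nu)>c$, the pair $y(k),y(kuu')$ is far.

*Proof of Theorem 1, parts 1 and 2.* Associate with each point the indicator vector of its bucket, viewed as a random vector. This is a unit vector in a Hilbert space, and inner products are collision probabilities. Let $\Phi(k)$ and $\Psi(k)$ be the vectors of $x(k)$ and $y(k)$. By (6),
$$p_1-\epsilon_r\le\langle\Phi,T\Psi\rangle-\epsilon_r\le\langle\Phi,TJ^2\Psi\rangle=\langle J\Phi,TJ\Psi\rangle\le\|J\Phi\|\,\|J\Psi\|.\tag{8}$$
Under their respective hypotheses, (a), (b) and (c) bound $\langle\Phi,TJ^2\Psi\rangle$, $\|J\Phi\|^2$ and $\|J\Psi\|^2$ by $p_2+\epsilon_r$.

If $c<c_1$, we can choose the triple so that (a) applies, or so that both (b) and (c) apply. Then (8) gives $p_1\le p_2+2\epsilon_r$. If $c<c_2$, we can make at least one of the three apply. Since $\|J\Phi\|,\|J\Psi\|\le1$, we get $p_1^2\le p_2+3\epsilon_r$. ∎

The stated values of $\rho_X$ follow by letting $r\to\infty$ and $\theta\to0$. The value $1$ is always attained: with equal probability, output either a constant or the cell of $x$.

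*Proof of the lower bound in Theorem 2.* Choose a triple with $D(\mu,\nu)>c$, and let $k$ be uniform. Compare the inputs $(x(k),y(kg))$ and $(x(k),y(kguu'))$. A rectangle of inputs pulls back to a set $A\times A'\subset K\times K$. Its probabilities under the two distributions differ by
$$|\langle\mathbf 1_A,T(I-J^2)\mathbf 1_{A'}\rangle|\le\epsilon_r.$$
A deterministic protocol with $s$ bits partitions the inputs into at most $2^s$ rectangles, so its two acceptance probabilities differ by at most $2^s\epsilon_r$. By averaging, the same holds for randomized protocols. By (6) and (a), a correct protocol has a difference of at least $1/3-\epsilon_r$. Hence $s=\Omega(r)$. ∎

Lemma 10 also shows that small sets expand. If $A\subset K$ has measure $|A|$, then
$$\|T\mathbf 1_A\|\le C\tau^{\delta_0}|A|^{1/2}+\|J\mathbf 1_A\|\le C\tau^{\delta_0}|A|^{1/2}+C\tau^{-(\dim K)/2}|A|.$$
Taking $\tau=|A|^{1/(2\dim K)}$ gives, for some $\delta_2\in(0,1)$,
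$$\|T\mathbf 1_A\|^2\le C|A|^{1+\delta_2}.\tag{9}$$
Appendix B derives the lower bound in Theorem 3 from (9).

*Proof of Proposition 5.* Represent points and lines by nonzero vectors $p,l\in\mathbb Z^3$ with entries at most $U\ge2$ in absolute value. Incidence means $\langle p,l\rangle=0$. For integers $M$ and $s$, put
$$A_p=I+M^6pp^{\mathsf T},\qquad B_l=M^s(I+M^6ll^{\mathsf T})^{-1}.$$
One eigenvalue of $M^sB_l^{-1}A_p$ is $1$. The other two have product $(1+M^6|p|^2)(1+M^6|l|^2)$ and sum $2+M^6(|p|^2+|l|^2)+M^{12}\langle p,l\rangle^2$.

So, up to an error $O(\log U)$, the logarithms of the eigenvalues of $B_l^{-1}A_p$ are $(6-s,6-s,-s)\log M$ for an incident pair, and $(12-s,-s,-s)\log M$ otherwise. For $s=4$ the Euclidean norms of these vectors have ratio $2$. For $s=3$ their maximum norms have ratio $3$. Take $M=U^C$ with $C$ large in terms of $c$. Then some $r$ makes all incident pairs near and puts all other pairs at distance more than $cr$. Store the $A_p$, query the $B_l$, and check each answer for incidence. ∎

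## 5 Computing the Thresholds

This section proves Theorem 4. Throughout, $(\mu,\nu,w)$ is branching and $\|\mu-w\nu\|\le1$.

### 5.1 Riemannian Metrics

A Euclidean factor adds the same amount to $|\mu-w\nu|^2$ and $D(\mu,\nu)^2$, and nothing to $D(\mu,\mu)$ or $D(\nu,\nu)$. It therefore leaves the thresholds unchanged, and we assume that $X$ is irreducible.

In rank one, branching means $|\mu-w\nu|=|\mu|+|\nu|$, which equals $D(\mu,\nu)$. This gives the first row of the table. From now on $h\ge3$, and $\gamma=\cos(\pi/h)\ge1/2$.

Let $E=I-(\langle\alpha_i,\alpha_j\rangle)_{ij}$. It has nonnegative entries and is a weighted adjacency matrix of the Coxeter diagram, which is a tree. Color this tree properly in black and white. We use these classical facts [8, 14].

- The eigenvalues of $E$ are $\cos(\pi e/h)$, where $e$ runs over the exponents of $W$. In particular, $\pm\gamma$ are simple eigenvalues, and every eigenvalue other than $-\gamma$ lies in $[1-2\gamma^2,\gamma]$.
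- The eigenvalue $\gamma$ has a positive eigenvector $v$. Changing its signs on the white vertices gives an eigenvector $v'$ for $-\gamma$.
- The involution $*$ permutes the vertices and commutes with $E$. It preserves the colors if $h$ is even and exchanges them if $h$ is odd. So it fixes $v$ and sends $v'$ to $(-1)^hv'$.

**Extremal triples.** Let $\xi$ and $\zeta$ be the unit vectors along $\sum_{j\text{ black}}v_j\omega_j$ and $\sum_{j\text{ white}}v_j\omega_j$. They span the Coxeter plane. The Gram matrix of the $\omega_j$ is $(I-E)^{-1}$, and the two coefficient vectors are $(v\pm v')/2$. Hence $\langle\xi,\zeta\rangle=\gamma$.

The triples $(\xi,\zeta,1)$ and $(\xi,\gamma\zeta,1)$ are branching, with
$$|\xi-\zeta|=2\sin\tfrac{\pi}{2h},\qquad|\xi-\gamma\zeta|=\sin\tfrac\pi h.$$
If $h$ is even, then $D(\xi,\zeta)=2\cos\frac\pi{2h}$ and $D(\xi,\xi)=D(\zeta,\zeta)=2$. If $h$ is odd, then $\zeta^*=\xi$ and $D(\xi,\zeta)=2$. After rescaling, these triples show that the thresholds are at least the values in the table.

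**Upper bounds.** By (F3) and the branching condition,
$$|\mu-w\nu|^2=|\mu-\nu|^2+2\sum_j\nu_j\langle\mu,\omega_j-w\omega_j\rangle\ge|\mu-\nu|^2+4\sum_j\mu_j\nu_j.$$
Choose orthonormal common eigenvectors $v^{(i)}$ of $E$ and $*$, with eigenvalues $\eta_i$ and $\sigma_i=\pm1$. Write
$$(\mu_j)_j=\sum_i\sqrt{1-\eta_i}\,x_iv^{(i)},\qquad(\nu_j)_j=\sum_i\sqrt{1-\eta_i}\,y_iv^{(i)}.$$
Then $x_i,y_i$ are orthonormal coordinates of $\mu,\nu$, and $D(\mu,\nu)^2=\sum_i(x_i+\sigma_iy_i)^2$. Both $\sum_j\mu_j\nu_j$ and $\sum_{j,j'}E_{jj'}\nu_j\nu_{j'}$ are nonnegative. Hence for all $a\le4$ and $b\ge0$,
$$1\ge\sum_i\Big[(x_i-y_i)^2+a(1-\eta_i)x_iy_i-b\,\eta_i(1-\eta_i)y_i^2\Big].\tag{10}$$
We make three choices of $a$ and $b$.

*Any $h$.* Take $a=2$ and $b=0$. The $i$th term is $x_i^2+y_i^2-2\eta_ix_iy_i$, so $1\ge|\mu|^2+|\nu|^2-2\gamma|\mu||\nu|$. This implies
$$|\mu|+|\nu|\le\csc\tfrac\pi{2h},\qquad\max(|\mu|,|\nu|)\le\csc\tfrac\pi h.$$
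Therefore $c_0\le c_1\le\csc\frac\pi{2h}$ and $c_2\le2\csc\frac\pi h$.

*Even $h$.* Take $a=4/(1+\gamma)$ and $b=0$. The $i$th term is
$$\frac{1-\eta_i}{1+\gamma}(x_i+y_i)^2+\frac{\gamma+\eta_i}{1+\gamma}(x_i-y_i)^2.$$
Both coefficients are nonnegative, and the first is at least $\frac{1-\gamma}{1+\gamma}=\tan^2\frac\pi{2h}$. If $\sigma_i=-1$, then $\eta_i\ne-\gamma$, so $\gamma+\eta_i\ge(1-\gamma)(1+2\gamma)$. In that case the second coefficient is also at least $\tan^2\frac\pi{2h}$. Summing gives $D(\mu,\nu)\le\cot\frac\pi{2h}$.

*Odd $h$.* Take $a=2/\gamma$ and $b=(1-\gamma)/\gamma^3$. We claim that the $i$th term is at least $2(1-\gamma)x_i^2$ if $\sigma_i=1$, and is nonnegative if $\sigma_i=-1$. Given the claim,
$$D(\mu,\mu)^2=4\sum_{\sigma_i=1}x_i^2\le\frac2{1-\gamma}=\csc^2\tfrac\pi{2h}.$$
The same bound holds for $\nu$, since $(\nu,\mu,w^{-1})$ is branching. Thus $c_2\le\csc\frac\pi{2h}$.

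The claim says that the form
$$Mx^2+\frac{2(1-\eta-\gamma)}{\gamma}xy+\big(1-b\eta(1-\eta)\big)y^2$$
is positive semidefinite in two cases:

- $M=1$ and $\eta\in[-\gamma,\gamma]$;
- $M=2\gamma-1$ and $\eta\in[1-2\gamma^2,\gamma]$.

If $h=3$, the second case has $\eta=1/2$ and the form is zero. Otherwise $M>0$, and it suffices to check the determinant
$$\Delta(\eta)=M\big(1-b\eta(1-\eta)\big)-(1-\eta-\gamma)^2/\gamma^2.$$
This is concave in $\eta$, because $Mb\le b\le\gamma^{-2}$, so we check the endpoints. In both cases $\Delta(\gamma)=(2\gamma-1)(M-2\gamma+1)/\gamma^2\ge0$. In the first case $\Delta(-\gamma)=0$. In the second case $h\ge5$, so $1-2\gamma^2\le0$ and $\Delta(1-2\gamma^2)\ge M-M^2\ge0$. ∎

A branching triple restricts to a branching triple in each irreducible factor, and all norms on $\mathfrak a$ are equivalent. So $c_2$ is finite for every $X$ and every invariant metric.

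### 5.2 The Thompson Metric

Write $\mu=(x_1,\dots,x_m)$ and $w\nu=(y_1,\dots,y_m)$ in the standard coordinates of $\mathbb R^m$. Then
$$D(\mu,\nu)=\max_{i,i'}|x_i-y_{i'}|,\qquad D(\mu,\mu)=\max_{i,i'}|x_i-x_{i'}|.$$
It follows that $D(\mu,\mu)+D(\nu,\nu)\le2D(\mu,\nu)$, so $c_1=c_0$.

Say that $i$ *dominates* $i'$ if $x_i>x_{i'}$ and $y_i>y_{i'}$. Join two indices by an edge if neither dominates the other. The components of the incomparability graph of a partial order are linearly ordered. So if this graph were disconnected, some set of $j<m$ indices would dominate all the others. This would give $\mu_j\nu_j>0$ and $w\omega_j=\omega_j$, contrary to branching. Hence the graph is connected.

Put $e_i=x_i-y_i\in[-1,1]$. Along an edge, $|(x_i+y_i)-(x_{i'}+y_{i'})|\le|e_i-e_{i'}|$. For a simple path $i_0,\dots,i_q$, put $V=\frac12\sum_{l=1}^q|e_{i_l}-e_{i_{l-1}}|$. Summing along the path gives
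$$x_{i_0}-y_{i_q}\le V+\tfrac12(e_{i_0}+e_{i_q}),\qquad x_{i_0}-x_{i_q}\le V+\tfrac12(e_{i_0}-e_{i_q}).$$
The right sides are convex in the $e_i$, so they are maximized when all $e_i=\pm1$. Then $V\le m-1$ counts sign changes. Both right sides are at most $m$, and the first is an odd integer. The same holds with $x$ and $y$ exchanged. Thus $c_2\le m$, and $c_0$ is at most the largest odd integer not exceeding $m$.

Both bounds are attained by the branching triple
$$\mu=(m,m-2,m-2,m-4,m-4,\dots),\qquad\nu=(m-1,m-1,m-3,m-3,\dots),\qquad w=1.$$
This completes the proof of Theorem 4. ∎

## 6 Conclusion

We have determined the approximation thresholds for hashing, sketching and constant-probe search in every nonpositively curved symmetric space. The obstructions come from incidence geometry at infinity. They appear at large distances, which for matrices means large condition numbers.

Our constants depend on the space, so the results do not address the dimension-free exponent of $\mathbb H^d$ considered in [9]. We also do not treat $c$ exactly equal to a threshold. The main remaining question is the best data-dependent trade-off between space and query time for $c<c_0$. Proposition 5 suggests that near-linear space forces polynomial query time throughout this range.

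## Appendix A: Proof of the Smoothing Lemma

*Step 1: the groups $H_i$ generate $K$.* It suffices to show that the Lie algebras of the $K^{(j)}$ generate the Lie algebra $\mathfrak k$ of $K$. Let $\Theta$ be the Cartan involution, put $\hat Y=Y+\Theta Y$, and let $\mathfrak m$ be the centralizer of $\mathfrak a$ in $\mathfrak k$. Then $\mathfrak k$ is spanned by $\mathfrak m$ and the $\hat Y$ with $Y$ in a positive root space. The Lie algebra of $K^{(j)}$ contains $\mathfrak m$, and it contains $\hat Y$ for every $Y$ in the $j$th simple root space.

The simple root spaces generate the Lie algebra of $N$. For $Y$ in a simple root space and $Z$ in a positive root space,
$$\widehat{[Y,Z]}=[\hat Y,\hat Z]-\widehat{[\Theta Y,Z]}.$$
The last term lies in $\mathfrak m$ or comes from a positive root of smaller height. Induction on the height proves the claim.

*Step 2: a power of $T^*T$ has a regular kernel.* The operator $(T^*T)^p$ averages $f(k\,\Pi(z))$ over $z\in Z$. Here $Z$ is a product of copies of the groups $H_i$, and $\Pi:Z\to K$ is multiplication. The manifold $Z$ is compact, connected and analytic. By Step 1, the images of $\Pi$ exhaust $K$ as $p$ grows, so for some $p$ the image has positive measure. Fix this $p$.

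By Sard's theorem, the analytic function $\Delta=\det(d\Pi\,d\Pi^*)$ is not identically zero. By (F5), the set $\{\Delta\le2s\}$ has measure at most $Cs^\kappa$.

Let $Y$ be a unit left-invariant vector field on $K$. The smooth field $V=d\Pi^*\operatorname{adj}(d\Pi\,d\Pi^*)Y$ on $Z$ satisfies $d\Pi(V)=\Delta Y$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For smooth $f$ with $|f|\le1$ and for $0<s\le1$, integration by parts gives
$$\left|\int_Z\chi(\Delta/s)\,(Yf)\circ\Pi\right|=\left|\int_Z(f\circ\Pi)\operatorname{div}\frac{\chi(\Delta/s)V}{\Delta}\right|\le Cs^{-2}.$$
Apply this to the functions $k\mapsto f(ke^{t'Y})$ and integrate over $t'\in[0,t]$. Adding the contribution of $1-\chi(\Delta/s)$, we obtain
$$\left|\int_Zf(\Pi(z)e^{tY})-f(\Pi(z))\,dz\right|\le C(ts^{-2}+s^\kappa).$$
Take $s=\min(1,t^{1/3})$. It follows that right translation by an element within $2\tau$ of the identity changes the law of $\Pi(z)$ by at most $C\tau^{\kappa'}$ in total variation, for some $\kappa'>0$. Averaging over the element $uu'$ gives
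$$\|(T^*T)^p(I-J^2)\|\le C\tau^{\kappa'}.$$

*Step 3: removing the power.* Let $\|f\|\le1$ and $f'=(I-J^2)f$. Since $0\le J^2\le I$, we have $\|f'\|\le1$. Hölder's inequality for the spectral measure of $T^*T$ gives
$$\|Tf'\|^2=\langle T^*Tf',f'\rangle\le\langle(T^*T)^pf',f'\rangle^{1/p}\le C\tau^{\kappa'/p}.\qquad∎$$

## Appendix B: Proof of the Cell-Probe Lower Bound

We follow the method of [21]. Choose a branching triple with $D(\mu,\nu)>c$, and use the construction of Section 4 with $r=C\log n$, where $n$ is large. The data points are $x(k_1),\dots,x(k_n)$ for independent uniform $k_i$. The query is $y(k_ig)$ for a uniform index $i$. If $C$ is large, (6) and (7) show that the $i$th point is the only valid answer with probability $1-o(1)$.

Add a dictionary from data points to their indices, and $n$ dummy cells. Let each query finish by probing the dummy cell numbered by its answer. This costs $O(n)$ cells and $O(1)$ probes, and we continue to write $S$, $b$ and $t$ for the resulting space, word size and number of probes. We may assume that every query makes exactly $t$ probes. Fix the random choices of the data structure so that it succeeds with probability at least $0.6$ on our distribution.

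Identify a query $y(k)$ with $k\in K$, and put $P_i(A)=T\mathbf 1_A(k_i)$. Let $G_i$ be the set of queries whose last probe is the $i$th dummy cell. With probability at least $0.2$ over the data, the average of $P_i(G_i)$ is at least $1/2$. In that case,
$$P_i(G_i)\ge1/4\quad\text{for at least }n/3\text{ indices }i.\tag{11}$$

Put $\kappa=\delta_2/8$ and $\beta=n/(100\,tbS)$. Suppose for a contradiction that
$$t\le\frac{\kappa\log_2n}{30}\qquad\text{and}\qquad(\beta/2)^{t+1}\ge n^{-\kappa/2}.\tag{12}$$
The second inequality implies $b\le n^{\kappa/4}$.

*Shattering.* A *record* is a list of at most $n/(3b)$ triples (round, address, content). There are at most $2^n$ records. Given a record and a round $j$, let $A_a$ be the set of queries whose first $j-1$ probes can be answered from the record and whose next probe is address $a$. These sets are disjoint, and they depend only on the record and $j$.

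Call $a$ *light* if $|A_a|\le n^{-1/2}$. At most $\sqrt n$ addresses are not light. Call $k\in K$ *bad* if $T\mathbf 1_{A_a}(k)>n^{-\kappa}$ for some light $a$. By (9), the bad set has measure at most
$$n^{2\kappa}\sum_{a\text{ light}}\|T\mathbf 1_{A_a}\|^2\le Cn^{2\kappa-\delta_2/2}\le n^{-\kappa}.$$
So more than $n/(10t)$ of the $k_i$ are bad with probability at most $2^nn^{-\kappa n/(10t)}\le4^{-n}$. Take a union bound over all records and rounds. We can then fix a data set that satisfies (11) and has at most $n/(10t)$ bad points for every record and round.

*Sampling.* Build a record round by round, using the true cell contents. In round $j$, add all addresses that are not light, and add each light address independently with probability $\beta$. Let $m_{ij}$ be the $P_i$-mass of the queries in $G_i$ that the record can answer through round $j$. Call $i$ *alive* after round $j$ if $m_{ij}\ge(\beta/2)^j/4$. By (11), at least $n/3$ indices start alive.

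Suppose $i$ is alive before round $j$ and $k_i$ is not bad. Then $m_{ij}$ has mean at least $\beta m_{i,j-1}$ and variance at most $\beta n^{-\kappa}m_{i,j-1}$. By Chebyshev's inequality and (12), the index dies with probability at most
$$\frac{4n^{-\kappa}}{\beta m_{i,j-1}}=O(n^{-\kappa/2}).$$
By Markov's inequality, some outcome of the round adds at most $2\beta S$ light addresses and loses at most $n/(10t)$ of these indices. Fix that outcome. The record always has at most $t(\sqrt n+2\beta S)\le n/(3b)$ entries, so the shattering bound applies in every round.

Each round loses at most $n/(5t)$ indices, counting the bad ones. So at least $n/3-n/5=2n/15$ indices are alive at the end. The record contains the dummy cell of each of them, which is impossible since it has at most $n/(3b)$ entries.

Thus (12) fails. Either $t=\Omega(\log n)$, or $t\le\log_2n\le b$ and $(200\,tbS/n)^{t+1}>n^{\kappa/2}$. In both cases $t=\Omega(\log n/\log(Sb/n))$. ∎
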